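\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\dist}{dist}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumptions}[lemma]{Assumptions}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\labelenumi{\rm(\roman{enumi})}

\begin{document}

\title[A Mittag-Leffler construction of dense entire curves]
{A Mittag-Leffler construction of dense entire curves in rationally
connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Campana and Winkelmann that a
rationally connected complex projective manifold contains a dense entire
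curve through any countable set, avoiding a given analytic subset of
codimension at least two. The curve is obtained in one step: infinitely many
rational curves are attached to a constant map by means of Laurent series and
the contraction principle.

We then read off from the formula for this curve that it can be taken of
order zero, transversal somewhere to every hypersurface, and not liftable to
any ramified cover.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a simpler proof of the main result of Campana and Winkelmann
\cite{CW} on entire curves in rationally connected manifolds.

Let $X$ be a rationally connected complex projective manifold of dimension
$n\ge1$, let $A\subset X$ be a closed analytic subset of codimension at least
two, and let $M\subset X\setminus A$ be countable. We construct one
holomorphic map $h:\C\to X\setminus A$, with dense image, having all of the
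following properties.
\begin{itemize}
\item Its image contains $M$ (Theorem \ref{main}).
\item It meets each hypersurface of $X$ transversally at some point
(Theorem \ref{transversal}).
\item It lifts to no ramified cover of $X$ (Theorem \ref{hilbert}).
\item Its Nevanlinna order is zero (Theorem \ref{growth}).
\end{itemize}
The first item is \cite[Theorem 5.2]{CW}. The four together, for one
hypersurface and one cover given in advance, form the statement announced in
the introduction of \cite{CW}. That a single curve can serve for all covers
was shown by Koll\'ar \cite{Ko21}. These results settle the rationally
connected case of Campana's conjecture on entire curves in special manifolds
\cite{Ca}, and of a question of Corvaja and Zannier \cite{CZ}. Our
contribution is the proof.

In \cite{CW} the curve is a limit of rational curves of increasing freeness.
Each comes from the previous one by smoothing a nodal curve, and the induction
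has to control the convergence, the drift of the interpolation points and the
distance to $A$. Han \cite{Han} follows the same plan in the logarithmic
setting. Non-liftability requires in addition either the approximation of real
trees by rational curves \cite[\S9]{CW}, or a Lefschetz theorem for rational
curves \cite{Ko21}. Another route to interpolation is the theorem of Du, Guo
and Xie \cite{DGX} that $X$ is an Oka-1 manifold (see also Gournay
\cite{Go1}). This is a much stronger approximation result, proved by solving a
nonlinear $\bar\partial$-equation in Sobolev spaces.

We imitate instead Mittag-Leffler's theorem. For the target $\P_n$ one can
add up, in an affine chart, far apart translates of rational maps vanishing at
infinity; compare \cite{CHX}. In $X$ there is no addition, but a chart around
one point $p$ is enough. Join $p$ to the $k$-th point $x_k$ of $M$ by a
rational curve, and move it in a family $G_k(u,\cdot)$ with
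$G_k(u,\infty)=u$ and $G_k(u,0)=x_k$, for $u$ near $p$. On disjoint discs
centred at points $a_k$ we put
\[
h(z)=G_k\Bigl(u_k(z),\frac{z-a_k}{\lambda_k}\Bigr),
\]
and elsewhere $h$ is a sum of principal parts in the chart. Whatever the
functions $u_k$ are, $h$ takes the value $x_k$ at $a_k$ and misses $A$. So the
only thing to arrange is that the pieces match, and this is one fixed point
equation. No nodal curve is deformed, and there is no induction over rational
curves.

The ingredients have precedents. Solving a nonlinear gluing problem by
additive splitting and iteration goes back to Cartan's lemma on holomorphic
matrices. Infinitely many rational curves are glued by Gournay \cite{Go2} for
pseudo-holomorphic cylinders, and by Matsuo and Tsukamoto \cite{MT} for Brody
curves in $\P_n$. Families of spheres parametrized by their point of
attachment are also used in \cite{DGX}. We have not found the construction of
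\S\ref{sec-glue} in the literature.

The proof of Theorem \ref{main} is complete at the end of \S\ref{sec-main}.
The other three properties take one short section each.

\section{Review of free rational curves}

Write $\P_1=\C\cup\{\infty\}$. A morphism $g:\P_1\to X$ is {\em $\nu$-free}
if $g^*TX=\bigoplus\mathcal O(d_i)$ with all $d_i\ge\nu$, and {\em free} if it
is $0$-free. These are Zariski open conditions in $\Mor(\P_1,X)$. Composing
$g$ with a self-map of $\P_1$ of degree $\ell$ multiplies each $d_i$ by
$\ell$. We use three textbook facts.

\smallskip

(R1) {\em Any two points of the rationally connected projective manifold $X$
lie on a $1$-free rational curve} (\cite{KMM}; \cite[IV.3.9]{Ko96},
\cite[Corollary 4.28]{De}).

\smallskip

(R2) {\em If $g$ is $\nu$-free, $\nu\ge0$, and $Z$ is an effective divisor of
degree at most $\nu+1$ on $\P_1$, then $\Mor(\P_1,X)$ is smooth at $g$, and
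the map sending a curve to its jet along $Z$ is a submersion at $g$}
(\cite[II.3.5]{Ko96}). This expresses the vanishing of
$H^1(\P_1,g^*TX(-Z))$.

\smallskip

(R3) {\em Every rational curve through a very general point of $X$ is free}
(\cite[II.3.11]{Ko96}, \cite[Proposition 4.14]{De}). Here ``very general''
means outside a certain countable union of proper subvarieties.

\smallskip

Fact (R1), whose own proof uses comb smoothing, is the standard
characterization of rational connectedness. Together with (R2), it is also
the starting point of \cite{CW}. Fact (R3) is needed only for ramified covers.

\section{Entire curves through a countable set}\label{sec-main}

\subsection{Attaching infinitely many teeth}\label{sec-glue}

In this subsection $U$ is any complex manifold and $p\in U$. We identify a
neighbourhood of $p$ with the unit ball $B\subset\C^n$, so that $p=0$, and
write $\bar B(r)=\{|u|\le r\}$.

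\begin{definition}
A {\em tooth} at $p$ is a holomorphic map $G:V\times\P_1\to U$, where $V$ is
an open neighbourhood of $p$, such that $G(u,\infty)=u$ for all $u\in V$. Its
{\em core} is the rational curve $G(p,\cdot)$.
\end{definition}

\begin{proposition}\label{ML}
Let $G_k:V_k\times\P_1\to U$, $k=1,2,\dots$, be finitely or countably many
teeth at $p$, and let $0<r_k\le\frac12$ be such that $\bar B(r_k)\subset V_k$.
There are numbers $0<\lambda_k\le r_k$ with the following property. For any
points $a_k\in\C$ satisfying
\begin{equation}\label{far}
|a_j-a_k|\ge 8+1/r_k\qquad\text{whenever } j\ne k,
\end{equation}
there is a holomorphic map $h:\C\to U$ such that:
\begin{enumerate}
\item On the disc $\Delta_k=\{|z-a_k|<4\}$,
\[
h(z)=G_k\bigl(u_k(z),(z-a_k)/\lambda_k\bigr)
\]
for some holomorphic map $u_k:\Delta_k\to\bar B(r_k)$.
\item On $\Omega=\{z:|z-a_k|>1\text{ for all }k\}$, the map $h$ takes values
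in $\bar B(\frac12)$ and equals $\sum_k f_k$, where $f_k$ is holomorphic for
$|z-a_k|>1$ and $|f_k(z)|\le 2^{-k-1}/|z-a_k|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e=\sum c_iw^i$ be a bounded holomorphic map from $\{1<|w|<4\}$ to $\C^n$,
with supremum norm $\|e\|$. Write $e=e^++e^-$, where $e^-$ collects the terms
with $i<0$. Then
\begin{equation}\label{laurent}
|e^+(w)|\le2\|e\|\quad(|w|<4),\qquad
|e^-(w)|\le 6\|e\|/|w|\quad(|w|>1).
\end{equation}
Indeed, Cauchy's inequalities give $|e^+|\le2\|e\|$ for $|w|\le2$ and
$|e^-|\le\|e\|/(|w|-1)$ for $|w|\ge2$. For the remaining $w$ use
$e=e^++e^-$.

Put $\delta_k=2^{-k-4}$, so that $6\sum\delta_k<\frac12$. As $s\to\infty$, the
map $G_k(\cdot,s)$ tends to the identity in the $C^1$ norm on $\bar B(r_k)$.
Hence we can choose $\lambda_k\in(0,r_k]$ such that, for
$u,u'\in\bar B(r_k)$ and $|w|\ge1$, the point $G_k(u,w/\lambda_k)$ lies in $B$
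and $E_k(u,w)=G_k(u,w/\lambda_k)-u$ satisfies
\begin{equation}\label{small}
|E_k(u,w)|\le\delta_kr_k,\qquad
|E_k(u,w)-E_k(u',w)|\le\delta_k|u-u'|.
\end{equation}

Let the $a_k$ satisfy \eqref{far}. The discs $\Delta_k$ are then disjoint, and
$|z-a_j|\ge1/r_k$ for $z\in\Delta_k$ and $j\ne k$. The sequences $u=(u_k)$ of
holomorphic maps $u_k:\Delta_k\to\bar B(r_k)$ form a complete metric space for
the distance $\sup_k\|u_k-u_k'\|$. Given $u$, define
\[
e_k(z)=E_k(u_k(z),z-a_k)\qquad\text{for }1<|z-a_k|<4,
\]
split $e_k=e_k^++e_k^-$ around $a_k$, and set
\[
(\Phi u)_k=-e_k^++\sum_{j\ne k}e_j^-\qquad\text{on }\Delta_k .
\]
By \eqref{laurent} and \eqref{small},
\[
\|(\Phi u)_k\|\le2\|e_k\|+6r_k\sum_{j\ne k}\|e_j\|
\le 6r_k\sum_j\delta_j\le r_k ,
\]
so $\Phi$ maps the space to itself. Since the splitting is linear, the same
computation for a difference shows that $\Phi$ has Lipschitz constant at most
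$6\sum\delta_j<\frac12$. Let $u$ be its fixed point.

Put $f_k=e_k^-$. The bound in (ii) follows from \eqref{laurent} and
\eqref{small}, so $\sum f_k$ converges uniformly on $\Omega$ and takes values
in $\bar B(\frac12)$. On the annulus $\Omega\cap\Delta_k$, the equation
$u=\Phi u$ gives
\[
\sum_jf_j=u_k+e_k^++e_k^-=u_k+e_k=G_k\bigl(u_k,(z-a_k)/\lambda_k\bigr).
\]
Thus the formulas (i) and (ii) agree where both apply, and define $h$ on
$\C=\Omega\cup\bigcup_k\Delta_k$.
\end{proof}

\subsection{The theorem of Campana and Winkelmann}

\begin{theorem}\label{main}
Let $X$ be a rationally connected complex projective manifold, $A\subset X$ a
closed analytic subset of codimension at least two, and $M$ a countable subset
of $X\setminus A$. Some entire curve $h:\C\to X\setminus A$ has dense image
containing $M$.
\end{theorem}

From now on $X$ and $A$ are as in the theorem, $U=X\setminus A$, and all teeth
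take values in $U$. The next lemma supplies them. Only its case $m=0$ is
needed for the theorem. The dimension count that avoids $A$ is the usual one
(\cite[II.3.7]{Ko96}, \cite[\S5]{CW}).

\begin{lemma}\label{teeth}
Let $p\in U$, let $\gamma$ be a germ of holomorphic map from $(\C,0)$ to $U$,
and let $m\ge0$. There is a tooth $G$ at $p$, with free core, such that every
curve $G(u,\cdot)$ has the same $m$-jet at $0$ as $\gamma$.
\end{lemma}

\begin{proof}
By (R1) there is a $1$-free curve $g_0$ with $g_0(0)=\gamma(0)$ and
$g_0(\infty)=p$. (If the two points coincide, compose a $1$-free curve through
$p$ with a double cover.) The curve $g_0(s^{m+2})$ is $(m+2)$-free, and its
$m$-jet at $0$ is constant. On the manifold of $(m+2)$-free curves, the map
\[
\rho:g\mapsto\bigl(\text{$m$-jet of $g$ at $0$},\ g(\infty)\bigr)
\]
is a submersion by (R2), hence open. So for a small $\varepsilon\ne0$ its
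image contains $(\tau,p)$, where $\tau$ is the $m$-jet of
$\gamma(\varepsilon s)$. Let $W$ be a connected component of
$\rho^{-1}(\tau,p)$.

By (R2) for the divisors $(m+1)[0]+[\infty]+[t]$, $t\in\C^*$, the evaluation
map $W\times\C^*\to X$ is a submersion. The preimage of $A$ therefore has
dimension less than $\dim W$, and its projection to $W$ has measure zero.
Hence some $g\in W$ misses $A$.

Take a local section $\sigma$ of $\rho$ with $\sigma(\tau,p)=g$, and put
$G(u,s)=\sigma(\tau,u)(s/\varepsilon)$. As $\P_1$ is compact, these curves
miss $A$ for $u$ near $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Enlarge $M$ to a dense sequence $(x_k)$ in $U$, and fix $p\in U$. Lemma
\ref{teeth} gives teeth $G_k$ at $p$ with $G_k(u,0)=x_k$ for all $u$. The
curve $h:\C\to U$ of Proposition \ref{ML} satisfies
$h(a_k)=G_k(u_k(a_k),0)=x_k$.
\end{proof}

\begin{remark}
If $G_k$ is chosen for a germ $\gamma_k$ and an order $m_k$, then by
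Proposition \ref{ML}(i) the maps $h(a_k+\lambda_ks)$ and $\gamma_k(s)$ have
the same $m_k$-jet at $0$. So jets may be prescribed too, up to scaling the
parameter.
\end{remark}

\section{Transversality to all hypersurfaces}

The remaining properties come from adding more teeth. Fix a distance on $X$
induced by a hermitian metric, and a point $p\in U$ as in (R3). Let $\F$ be
the set of free curves $g:\P_1\to U$ with $g(\infty)=p$. It is separable for
the uniform distance. By (R2) with $Z=[\infty]$, any free curve $g$ in $U$ is
the core of a tooth at $g(\infty)$.

\begin{assumptions}\label{data}
The teeth $G_1,G_3,\dots$ at $p$ are those of the proof of Theorem \ref{main}.
The cores of the teeth $G_2,G_4,\dots$ run through a countable dense subset of
$\F$, each occurring infinitely often. The radii $r_k\le1/(2k)$ are so small
that
\[
\dist\bigl(G_k(u,s),G_k(p,s)\bigr)\le1/k\qquad(|u|\le r_k,\ s\in\P_1).
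\]
The curve $h$ is given by Proposition \ref{ML} for these data and for any
points $a_k$ satisfying \eqref{far}.
\end{assumptions}

We keep these assumptions to the end; the $a_k$ will be specified only in
\S\ref{sec-growth}. As before, $h(\C)$ is dense, contains $M$ and misses $A$.

\begin{lemma}\label{limit}
Every $g\in\F$ is, locally uniformly on $\C$, the limit of a subsequence of
the curves $h_k(s)=h(a_k+\lambda_ks)$.
\end{lemma}

\begin{proof}
By Proposition \ref{ML}(i), $h_k$ is within $1/k$ of the core of $G_k$ on the
disc $|s|<4/\lambda_k$, and $\lambda_k\to0$.
\end{proof}

\begin{theorem}\label{transversal}
The curve $h$ meets every reduced hypersurface $D\subset X$ transversally at
some smooth point of $D$.
\end{theorem}

\begin{proof}
Choose a smooth point $x$ of $D$ outside $A$, and a local equation $\theta$ of
$D$ at $x$. Lemma \ref{teeth} with $m=1$ gives $g\in\F$ with $g(0)=x$ such
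that $\theta\circ g$ has a simple zero at $0$. By Lemma \ref{limit} and
Hurwitz's theorem, some $\theta\circ h_k$ has a simple zero near $0$.
\end{proof}

\section{Non-liftability to ramified covers}

A {\em ramified cover} is a finite surjective morphism $\pi:Y\to X$, with $Y$
irreducible and normal, that is ramified along a non-empty divisor. A
{\em lift} of a holomorphic map $f$ to $X$ is a holomorphic map $\tilde f$ to
$Y$ with $\pi\circ\tilde f=f$. Normality is no restriction here, since a
Zariski dense curve in $Y$ lifts to the normalization.

\begin{theorem}\label{hilbert}
The curve $h$ does not lift to any ramified cover of $X$.
\end{theorem}

Fix such a cover $\pi:Y\to X$, of degree $N$. As in \cite{Ko21}, we pass from
a lift of $h$ to lifts of rational curves by taking limits. Where \cite{Ko21}
then quotes a Lefschetz theorem, we use Proposition \ref{ML} once more. The
idea of providing one obstruction for each sheet is taken from
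\cite[\S9]{CW}, and gluing rational curves to gain monodromy goes back to
\cite{Ko00}.

\begin{lemma}\label{ascoli}
Let $S$ be $\C$ or $\P_1$. If holomorphic maps $f_j:S\to X$ converge locally
uniformly to $f$ and have lifts $\tilde f_j$, then a subsequence of
$(\tilde f_j)$ converges locally uniformly to a lift of $f$. Moreover, for a
rational curve $g$, any lift of $g|_{\C}$ extends to $\P_1$.
\end{lemma}

\begin{proof}
Fix a distance on the compact space $Y$. Since $\pi$ is finite, each point of
$X$ has neighbourhoods whose preimages have connected components of
arbitrarily small diameter. The image of a disc under a lift is connected.
Hence the $\tilde f_j$ are equicontinuous, and Ascoli's theorem applies. In
the same way a lift of $g|_{\C}$ has a limit at $\infty$, so the singularity
is removable.
\end{proof}

\begin{lemma}\label{fibre}
There is a point $q\in U$, outside the branch locus, such that for each
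$y\in\pi^{-1}(q)$ some free curve $g:\P_1\to U$ with $g(\infty)=q$ has no lift
with $\tilde g(\infty)=y$.
\end{lemma}

\begin{proof}
Fix an ample line bundle $H$ on $X$. Let $Y_b$ be the set of $y\in Y$ for
which some free curve $g:\P_1\to U$, of $H$-degree at most $b$ and with
$g(\infty)=\pi(y)$, has no lift with $\tilde g(\infty)=y$.

{\em $Y_b$ is constructible.} As $\pi^*H$ is ample, both the curves $g$ in
question and their lifts form schemes of finite type. By Chevalley's theorem
the pairs $(\pi\circ\tilde g,\tilde g(\infty))$ form a constructible set.
Remove it from the set of all pairs $(g,y)$ with $g(\infty)=\pi(y)$, and
project to $Y$: the result is $Y_b$.

{\em $Y_b$ is open in the metric topology.} Let $g$ show that $y\in Y_b$, and
let $G$ be a tooth at $\pi(y)$ with core $g$. Suppose that $y_j\to y$ with
$y_j\notin Y_b$. For large $j$ the curve $G(\pi(y_j),\cdot)$ is free of degree
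at most $b$, so it has a lift with value $y_j$ at $\infty$. Lemma \ref{ascoli}
then gives a lift of $g$ with value $y$ at $\infty$, a contradiction.

{\em $Y_b$ is not empty for large $b$.} The ramification divisor contains a
smooth point $y$ of $Y$ with $\pi(y)\in U$, and $d\pi_y$ is not surjective.
Lemma \ref{teeth} with $m=1$ gives a free curve $g$ in $U$ such that
$g(0)=\pi(y)$ and $g'(0)$ is not in the image of $d\pi_y$. Then $g(1/s)$ has
no lift with value $y$ at $\infty$.

As $Y$ is irreducible, such a $Y_b$ contains a dense Zariski open set. It
therefore contains the general fibre of $\pi$.
\end{proof}

\begin{lemma}\label{nolift}
Some $g\in\F$ has no lift to $Y$.
\end{lemma}

\begin{proof}
Take $q$ as in Lemma \ref{fibre}, with preimages $y_1,\dots,y_N$ and
corresponding curves $g_1,\dots,g_N$. Take a coordinate ball $B\subset U$
centred at $q$ over which $Y$ splits into sheets $B_i\ni y_i$. Let
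$G'_1,\dots,G'_N$ be teeth at $q$ with cores $g_1,\dots,g_N$, and let
$G'_{N+1}$ be a tooth at $q$ with $G'_{N+1}(u,0)=p$ for all $u$.

Apply Proposition \ref{ML} to these $N+1$ teeth, with all radii equal to a
small $r$. In this proof $a_i,\lambda_i,\Omega$ refer to this application, and
depend on $r$. The sum in (ii) is finite and vanishes at $\infty$, so we obtain
a rational curve $F_r:\P_1\to U$. It passes through $p$, hence is free, and
after reparametrization it belongs to $\F$.

Suppose that $F_r$ lifts for a sequence $r\to0$. The set $\Omega$ is connected
and $F_r(\Omega)\subset B$, so the lift maps $\Omega$ into a single sheet.
Passing to a subsequence, we may assume that it is always the same sheet
$B_i$. On the disc $|s|<4/\lambda_i$, the uniform distance between
$\psi_r(s)=F_r(a_i+\lambda_is)$ and $g_i$ tends to $0$ with $r$. By Lemma
\ref{ascoli}, a subsequence of the induced lifts $\tilde\psi_r$ converges on
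$\C$ to a lift $\tilde g_i$ of $g_i$.

Choose $R$ such that $g_i(s)\in\bar B(\frac12)$ for $|s|\ge R$. For small $r$,
$\psi_r$ maps the annulus $R\le|s|<4/\lambda_i$ into $B$. This annulus is
connected, and its part $|s|>1/\lambda_i$ corresponds to points of $\Omega$.
So $\tilde\psi_r$ maps all of it into $B_i$. In the limit,
$\tilde g_i(s)=(\pi|_{B_i})^{-1}(g_i(s))$ for $|s|\ge R$. Hence
$\tilde g_i(\infty)=y_i$, contrary to the choice of $g_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
If $h$ lifts, so does each $h_k$. By Lemmas \ref{limit} and \ref{ascoli},
every $g\in\F$ then lifts. This contradicts Lemma \ref{nolift}.
\end{proof}

\section{Growth of order zero}\label{sec-growth}

Fix a K\"ahler form $\omega$ on $X$. The characteristic function and the order
of $h$ are
\[
T_h(r)=\int_1^r\Bigl(\int_{|z|<t}h^*\omega\Bigr)\frac{dt}{t},\qquad
\rho_h=\limsup_{r\to\infty}\frac{\log T_h(r)}{\log r}.
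\]
The points $a_k$ are still at our disposal, and it suffices to spread them
out.

\begin{theorem}\label{growth}
Let $\varphi:[1,\infty)\to\R$ be increasing and unbounded. The points $a_k$ in
Assumptions \ref{data} can be chosen so that $T_h(r)\le\varphi(r)\log r$ for
all large $r$. For $\varphi=\log$ this gives $\rho_h=0$.
\end{theorem}

\begin{proof}
Let $K_k=\{|z-a_k|\le2\}$. On $K_k$, Cauchy's inequality gives
$|u_k'|\le r_k/2$. By Proposition \ref{ML}(i), the derivative of $h$ on $K_k$
is then bounded in terms of $G_k$, $r_k$ and $\lambda_k$ alone. So
$\int_{K_k}h^*\omega\le c_k$, with $c_k$ independent of the points $a_j$.

Outside $\bigcup K_k$ we have $h=\sum f_k$, with values in $\bar B(\frac12)$,
where $\omega$ is at most a constant times the euclidean form. Cauchy's
inequality on the disc of centre $z$ and radius $|z-a_k|/4$ gives
\[
|f_k'(z)|\le3\cdot2^{-k}/|z-a_k|^2\qquad(z\notin K_k).
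\]
The $L^2$ norms of the right-hand sides on $\C\setminus K_k$ have a finite
sum. Hence the integral of $h^*\omega$ over $\C\setminus\bigcup K_k$ is at
most a constant $c_0$, again independent of the $a_j$.

Choose real numbers $3\le a_1<a_2<\cdots$ that satisfy \eqref{far} and
$\varphi(a_k-2)\ge c_0+\dots+c_k$. For $a_k-2\le t<a_{k+1}-2$ we get
\[
\int_{|z|<t}h^*\omega\le c_0+\dots+c_k\le\varphi(t).
\]
The left-hand side increases with $t$, so $T_h(r)\le\varphi(r)\log r$ for
$r\ge a_1$.
\end{proof}

Theorems \ref{transversal} and \ref{hilbert} hold for every choice of the
$a_k$ satisfying \eqref{far}. The curve just obtained therefore has all the
properties listed in the introduction.

\end{document}
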